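# Local shell-to-shell energy transfer beyond perturbation theory: the 4/3 law in a randomly stirred fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mean energy transfer between wavenumber shells without a closure. The fluid obeys the Navier–Stokes equation with the renormalized viscosity $\nu(k)\propto k^{-4/3}$ and is stirred so as to have a Kolmogorov spectrum. We prove that below a fixed value of the coupling constant the exact transfer decays as $(k_m/k_n)^{4/3}$, however far apart the shells are. Earlier rigorous estimates give the exponent $2/3$. The amplitude agrees with first-order field theory up to a small error that is uniform in the separation of the shells. In three dimensions the transfer is forward between all shells well below the box scale, with matching upper and lower bounds. In two dimensions the transfer between distant shells is backward.

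## 1. Introduction

In an incompressible fluid the pressure couples distant points, and advection couples distant wavenumbers through triads $\mathbf k+\mathbf p+\mathbf q=0$. Kolmogorov's phenomenology nevertheless requires energy to pass mainly between shells of comparable wavenumber. This is measured by the decay of $T_{nm}$, the mean transfer from a shell near $k_m$ to a shell near $k_n\gg k_m$.

Kraichnan [2] found from closure theory that nonlocal contributions fall as the $4/3$ power of the scale ratio. Domaradzki and Rogallo [3] and Zhou [4] observed local transfer in simulations. Verma et al. [1] evaluated the mode-to-mode transfer of Dar et al. [5] to first order in perturbation and obtained $T_{nm}\sim(k_m/k_n)^{4/3}$. By numerical integration they found forward transfer in 3D, and backward transfer between distant shells in 2D. L'vov and Falkovich [6] obtained the $4/3$ law from the diagram series in the quasi-Lagrangian variables of [7]. These expansions do not control the remainder.

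The rigorous results are weaker. Eyink [8], Cheskidov et al. [9], and Eyink and Aluie [10] bound nonlocal transfers by the $2/3$ power of the scale ratio when the velocity has Kolmogorov scaling. Eyink and Aluie attribute the missing factor to a decorrelation between large-scale strain and small-scale stress, of the order of the ratio of their turnover times. They support this heuristically and numerically. We know of no proof of it for a nonlinear flow with Kolmogorov scaling.

In this paper we prove this decorrelation, and with it the $4/3$ law, for the eddy-damped dynamics that underlies the calculation of [1]. The full nonlinearity is kept. The coupling $g$ is small but fixed, and the scale ratio is arbitrary. A finite expansion in $g$ is not enough in this regime. A remainder with $2/3$ decay would overwhelm the leading term for distant shells, and powers of $g\ln(k_n/k_m)$ could shift the exponent.

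The paper is organized as follows. Section 2 describes the model, the triad interactions and the results. Sections 3 and 4 remove sweeping and estimate the response of the flow to perturbations. Section 5 proves the decorrelation, and Sec. 6 deduces locality. Sections 7 and 8 determine the direction of transfer, and Sec. 9 contains conclusions.

## 2. Triad interactions in a randomly stirred fluid

We work in the periodic box $[0,2\pi]^d$, $d\ge2$, with
$$\partial_tu+g\,\mathbb P\nabla\cdot(u\otimes u)+Du=f,\qquad D=(-\nabla^2)^{1/3},\qquad u=0\ \text{ for } t\le0. \tag{1}$$
Here $\mathbb P$ projects on divergence-free fields. The term $Du$ is the renormalized viscous term $\nu(k)k^2\propto\nu^*k^{2/3}$ of [1], and in our units $g\propto1/\nu^*$. Put
$$k_j=2^j,\qquad \gamma_j=k_j^{2/3},\qquad \rho=2^{-2/3}.$$

The force is a bounded version of the power-law stirring of [11]. It acts by independent kicks in the octaves $k_j\le k<k_{j+1}$, $0\le j\le J$, where $J$ is an arbitrary cutoff.

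* For octave $j$, time is cut into slots of length $1/\gamma_j$. Independently, each slot is empty with probability $1/2$, and otherwise contains two kicks at independent uniform times. We call the set of all kick times the *schedule*.
* A kick adds $a_j\mathbf e\cos(\mathbf k\cdot\mathbf x+\alpha)$ to $u$. The lattice vector $\mathbf k$ is drawn from the octave with probability $k^{-d}/Z_j$. The unit vector $\mathbf e\perp\mathbf k$ and the phase $\alpha$ are uniform, and $a_j^2=4(d-1)Z_j/\gamma_j$.

Kick times have density $\gamma_j$, and pairs of distinct kick times have density $\gamma_j^2$, exactly as for a Poisson process. For $g=0$ the covariance of a forced mode therefore tends to $(\delta_{ab}-k_ak_b/k^2)C_k$, with $C_k=k^{-d-2/3}$. This is the $k^{-5/3}$ spectrum.

We use smooth shells. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Delta_j$ be the Fourier multiplier $\varphi_j(k)=\chi(k/k_j)-\chi(2k/k_j)$. The mode-to-mode [5] and shell-to-shell transfers are
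$$S(\mathbf k|\mathbf p|\mathbf q)=-g\,\Im\{[\mathbf k\cdot\hat u(\mathbf q)][\hat u(\mathbf k)\cdot\hat u(\mathbf p)]\},$$
$$T_{nm}=\sum_{\mathbf k,\mathbf p}\varphi_n(k)\varphi_m(p)\langle S(\mathbf k|\mathbf p|\mathbf q)\rangle=-g\langle\Delta_nu\cdot(u\cdot\nabla)\Delta_mu\rangle=-T_{mn}. \tag{2}$$

To first order, a triple moment equals $\theta=(k^{2/3}+p^{2/3}+q^{2/3})^{-1}$ times its nonlinear rate of change in the state with $g=0$. Collinear triads transfer nothing. In other triads, nonparallel modes come from different kicks, so the fourth moments factorize as for a Gaussian field. The result is the formula of [1], $\langle S\rangle\simeq g^2S_1$, with
$$S_1=\theta k^2p^2(1-z^2)\Big[\frac{d-2+z^2}{q^2}C_q(C_p-C_k)+\frac{yz}{pq}C_p(C_k-C_q)+\frac{xz}{kq}C_k(C_q-C_p)\Big].$$
Here $x,y,z$ are the cosines of the interior angles opposite to $k,p,q$. Let $U(X)=X^{d/2+1/3}$, so that $C_k=1/U(k^2)$, and let square brackets denote divided differences. The law of cosines gives
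$$S_1=\theta\,C_kC_pC_q\frac{k^2p^2(1-z^2)(k^2-p^2)}{q^2}\Big\{(d-2)U[k^2,p^2]-\eta\,U[k^2,p^2,q^2]\Big\}, \tag{3}$$
where $\eta=z(2kz-p)(k-2pz)$. Let $T^{(1)}_{nm}=\sum\varphi_n(k)\varphi_m(p)S_1$.

Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and $\chi$.

**Theorem.** There is $g_0>0$, depending only on $d$ and $\chi$, with the following properties. For $0<g\le g_0$ and every $J$, the solution of (1) is smooth in space at all times. For all sufficiently large $t$ and all $0\le m<n<J$:

**(a)** The exact transfer satisfies
$$|T_{nm}-g^2T^{(1)}_{nm}|\lesssim g^{2+1/68}(k_m/k_n)^{4/3},\qquad |T_{nm}|\lesssim g^2(k_m/k_n)^{4/3}.$$

**(b)** If $d=3$ and $m\ge m_0$, where $m_0$ depends only on $\chi$, then $T_{nm}>0$ and
$$T_{nm}\asymp g^2(k_m/k_n)^{4/3}.$$

**(c)** In every dimension,
$$T_{nm}=g^2\big[\kappa_d+O(g^{1/68})+O((k_m/k_n)^{2/3})\big]\,\Omega_mI_n,\qquad \kappa_d=\frac{(d-1)(d^2-d-8/3)}{2d(d+2)},$$
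where $\Omega_m=\sum_{\mathbf p}\varphi_m(p)p^2C_p\asymp k_m^{4/3}$ and $I_n=\int\varphi_n(k)k^{-2/3}C_k\,d\mathbf k\asymp k_n^{-4/3}$.

We decrease $g_0$ finitely many times in the proof.

## 3. Removal of sweeping

Following [7], we move with a fluid particle. Let $\dot X=g\,u(X,t)$, with $X(0)$ uniform in the box and independent of the force. Put $v_t(y)=u(X(t)+y,t)$ for $y\in\mathbb R^d$, and write $\delta v=v-v(0)$. Between kicks,
$$\partial_tv+Dv+gB(v,v)=0,\qquad B(a,b)=\tfrac12\mathbb P\nabla\cdot(\delta a\otimes\delta b+\delta b\otimes\delta a). \tag{4}$$
Two facts hold for each fixed schedule.

**(H)** The flow preserves volume, so $X(t)$ is uniform and independent of $u$. Hence $v_t$ has the law of $u(\cdot,t)$. It is homogeneous and has zero mean.

**(K)** The change of frame only shifts the phase of a kick by an amount determined by the past. The kicks seen in the moving frame are therefore independent and have their original law.

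Let $v^0$ solve (4) with $g=0$ and the same moving-frame kicks. It is also homogeneous with zero mean.

A *filter of level $j$* is a multiplier $\psi_j=\psi(\mathbf k/k_j)$, where $\psi$ is supported in a fixed annulus and has bounded derivatives up to a fixed high order. Integration by parts shows that, for some $c>0$, the kernel of $e^{-\tau D}\psi_j$ is
$$\lesssim e^{-2c\gamma_j\tau}k_j^d(1+k_j|y|)^{-d-10}. \tag{5}$$
If $\partial_tw+Dw=h$ and $Y(t)$ is any path, then
$$\psi_jw_t(Y(t))=e^{-(t-t_0)D}\psi_jw_{t_0}(Y(t_0))+\int_{t_0}^te^{-(t-t')D}\psi_j\big[h+\dot Y\cdot\nabla w\big](Y(t'),t')\,dt'. \tag{6}$$
We mostly take a trajectory, $\dot Y=g\,\delta v(Y)$. For $w=v$ the bracket then becomes $-g\,\mathbb P\nabla\cdot(v-v(Y))^{\otimes2}$. Following the drift in this way is a standard device in critical Hölder spaces [12].

Let $[v]=\sup_jk_j^{1/3}\|\Delta_jv\|_\infty$, so that $|v(y)-v(y')|\lesssim[v]\,|y-y'|^{1/3}$.

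**Lemma 1.** There are convex sets $\mathcal K_t\ni0$ of smooth, divergence-free, mean-zero fields, depending only on the schedule, on which $[v]\lesssim1$. For $0\le g\le g_0$, a solution that starts in $\mathcal K_{t_0}$ stays smooth and remains in $\mathcal K_t$. If $v$ and $v^0$ have the same initial data, then
$$k_j^{1/3}|\Delta_j(v-v^0)(y)|\lesssim g(1+k_j|y|)^{1/3}. \tag{7}$$

*Proof.* Let $\|v\|_{(j)}=\sup_{\tau\ge0}e^{c\gamma_j\tau}\|e^{-\tau D}\Delta_jv\|_\infty$, which is equivalent to $\|\Delta_jv\|_\infty$. By (5) and (6), between kicks,
$$\|v_t\|_{(j)}\le e^{-c\gamma_j(t-t_0)}\|v_{t_0}\|_{(j)}+Mg\,k_j^{1/3}\int_{t_0}^te^{-c\gamma_j(t-t')}[v_{t'}]^2dt'$$
with a constant $M$. A kick raises $\|v\|_{(j)}$ by at most $M'k_j^{-1/3}$, and only if it belongs to octave $j-1$ or $j$. Let $t_i$ be the times of these kicks. Define $\mathcal K_t$ by
$$\|v\|_{(j)}\le k_j^{-1/3}\Big[1+M'\sum_{t_i\le t}e^{-c\gamma_j(t-t_i)}\Big]\quad\text{for all }j .$$
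A slot holds at most two kicks, so the bracket is at most a constant $M''$. If $4MgM''^2\le c$, the inequality above preserves these conditions as long as $[v]\le2M''$. The conditions imply $[v]\le M''$, so by continuity they persist.

For smoothness, use $|v(y)-v(Y)|^2\lesssim[v]\,\|v\|_{C^{3/4}}|y-Y|^{13/12}$ in (6). For small $g$ this bounds $\|v\|_{C^{3/4}}$ between kicks. A second use of (6) then gives $\|\Delta_jv\|_\infty\lesssim k_j^{-7/6}$, with a constant depending on the data. So $\nabla v$ stays bounded, and the usual energy estimates continue the smooth solution.

Finally, $|\psi_jB(v,v)(y)|\lesssim k_j^{1/3}(1+k_j|y|)^{1/3}$. Equation (6) for $v-v^0$ with a constant path gives (7). ∎

## 4. Response of the flow to a perturbation

We measure perturbations relative to a reference level $l\ge0$. Put
$$s=k_j^{-1}+|y|,\qquad \omega_j(y)=(k_js)^{1/2}(1+k_ls),$$
and consider the norms
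$$\gamma_l^{-1}|\nabla\Delta_{\le l}w(0)|+\sup_{j,y}\frac{k_j^{1/3}|\Delta_jw(y)|}{\omega_j(y)^\beta}. \tag{8}$$
We write $\|w\|_l$ for $\beta=1$ and $\|w\|'_l$ for $\beta=5/4$. The first term is the large-scale velocity gradient at the particle. The weights in the second are of two-microlocal type [13]. They allow a perturbation to displace small eddies far from the particle.

From the definition and (7),
$$\|w\|'_l\le\|w\|_l\lesssim[w],\qquad \|v-v^0\|_l\lesssim g. \tag{9}$$
Raising $l$ increases either norm by at most a constant factor. Also $\omega_j(y')\le(1+k_j|y-y'|)^{3/2}\omega_j(y)$, so filters of level $j$ preserve weighted bounds.

Equation (4) is invariant under $v\mapsto k_l^{1/3}v(y/k_l,t/\gamma_l)$. In the proofs of this section we may therefore set $l=0$, in a larger box, with $j$ now of either sign.

**Lemma 2.** Let $l=0$ and $[a]\lesssim1$, and let $\|w\|$ denote either norm (8). Then
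$$|\psi_j[(a-a(y))\otimes\delta w](y)|\lesssim k_j^{-2/3}\omega_j(y)^\beta\|w\|, \tag{10}$$
$$|\psi_j[\delta a\otimes\delta w](y)|\lesssim k_j^{-2/3}(k_js)^{1/3}\omega_j(y)^{5/4}\|a\|_0^{1/4}\|w\|_0. \tag{11}$$

*Proof.* Normalize the norm of $w$ to $1$. We first show that
$$|\Delta_{\le j}w(y)-w(0)|\lesssim k_j^{-1/3}\omega_j(y)^\beta. \tag{12}$$
Choose $i_0\le j$ with $1\le k_{i_0}s<2$. The bands $i_0<i\le j$ at the point $y$ sum to the right side of (12), because $\beta/2>1/3$. The bands $i>i_0$ at the origin sum to $O(s^{1/3}(1+s)^\beta)$. For $|y'|\le s$,
$$|\nabla\Delta_{\le i_0}w(y')|\lesssim1+\sum_{i\text{ between }0\text{ and }i_0}\gamma_i(1+k_i^{-1})^\beta+s\sum_{i\le i_0}k_i^{5/3}(1+k_i^{-1})^\beta\lesssim s^{-2/3}(1+s)^\beta,$$
because $2/3<\beta<5/3$. So the remaining bands also contribute $O(s^{1/3}(1+s)^\beta)$. This is at most a constant times $k_j^{-1/3}\omega_j^\beta$, which proves (12).

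Now split $\delta w=(\Delta_{\le j+j_0}w-w(0))+\sum_{i>j+j_0}\Delta_iw$, with $j_0$ a large constant. The first part satisfies (10), by (12) and the Hölder continuity of $a$. In the $i$th term of the sum, only bands of $a$ within two levels of $i$ survive the filter. That term is $\lesssim k_i^{-2/3}2^{\beta(i-j)/2}\omega_j^\beta$, and the sum converges because $\beta/2<2/3$. This proves (10).

For (11), interpolate between $[a]$ and $\|a\|_0$ to get $|\Delta_ia|\lesssim k_i^{-1/3}(\|a\|_0\,\omega_i)^{1/4}$. Sum the bands with $k_i|y|\ge1$ directly, and the others by the mean value theorem. This gives
$$|\delta a(y)|\lesssim\|a\|_0^{1/4}|y|^{1/3}(1+|y|)^{1/4}.$$
The same splitting of $\delta w$, with $\beta=1$, now gives (11). ∎

Let $\Phi$ be the solution map of (4), kicks included, from time $t-1/\gamma_l$ to time $t$, and let $\Phi'(v)$ be its derivative. Define the traceless matrix
$$A(w)=\gamma_l^{-1}\nabla e^{-D/\gamma_l}w(0).$$
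For each traceless $A$, choose a divergence-free field $E_A$, linear in $A$, with $\nabla E_A(0)=\gamma_lA$ and wavenumbers in $[k_l,\sqrt2k_l]$. In units with $l=0$, combinations of $\mathbf e_a\sin y_b$ and $(\mathbf e_a-\mathbf e_b)\sin(y_a+y_b)$, $a\ne b$, suffice.

The next lemma says that, seen from a much smaller scale, a perturbation becomes a pure velocity gradient after one turnover time.

**Lemma 3.** Let $L\ge1$, $n=l+L$, and $v,\tilde v\in\mathcal K_{t-1/\gamma_l}$. Then $|A(w)|\lesssim\|w\|'_l$, $\|E_A\|_n\lesssim\rho^L|A|$, and
$$\|\Phi'(v)w-E_{A(w)}\|'_n\lesssim(2^{-L}+g)\|w\|'_l, \tag{13}$$
$$\|\Phi'(v)w\|_n\lesssim(\rho^L+g)\|w\|_l, \tag{14}$$
$$\|(\Phi'(v)-\Phi'(\tilde v))w\|'_n\lesssim g^{1/4}\|v-\tilde v\|_l^{1/16}\|w\|_l. \tag{15}$$

*Proof.* Take $l=0$ and the time interval $[0,1]$. The perturbation has no jumps and solves
$$\partial_tw+Dw+2gB(v,w)=0.$$
In (6), along a trajectory, the term $\dot Y\cdot\nabla w$ replaces $\delta v$ by $v-v(Y)$, so (10) applies. Since $|\dot Y|\lesssim|Y|^{1/3}$, the weight at $Y(t')$ exceeds the weight at $Y(t)$ by at most a power of $1+\gamma_j(t-t')$. The exponential in (5) absorbs this factor.

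Let $\mu_j=\min(1,\gamma_j)$ and $\bar w=\sup_t\|w_t\|$, in either norm. We obtain
$$k_j^{1/3}|\Delta_jw_t(y)|\lesssim\omega_j(y)^\beta\big[e^{-c\gamma_jt}\|w_0\|+g\mu_j\bar w\big], \tag{16}$$
and, using the trajectory $Y\equiv0$,
$$|\nabla\Delta_j(w_t-e^{-tD}w_0)(0)|\lesssim g\,\gamma_j\mu_j(1+k_j^{-1})^\beta\bar w. \tag{17}$$
The sum $\sum_{j\le0}k_j^{4/3-\beta}$ converges. The same sum bounds $\nabla\Delta_{\le0}(e^{-tD}-1)w_0(0)$, which gives $|A(w_0)|\lesssim\|w_0\|$. It follows that $\bar w\lesssim\|w_0\|+g\bar w$. Since $\bar w$ is finite, $\bar w\lesssim\|w_0\|$ for small $g$.

We now pass to level $L$. The ratio of the old weight to the new one is
$$\frac{1+s}{1+2^Ls}\le\min\{1,\,2^{-L}(1+k_j)\}.$$
By (16), the second term of the level-$L$ norm of $w_1$ is $\lesssim(2^{-L}+g)\|w_0\|$. For $E_A$ the second term is $\lesssim2^{-L}|A|$ and the first is $\rho^L|A|$. Summing (17) over $j\le L$ and adding the tail $\sum_{j>L}\gamma_je^{-c\gamma_j}$ gives
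$$\rho^L|\nabla\Delta_{\le L}w_1(0)-A(w_0)|\lesssim(g+2^{-L})\|w_0\|.$$
This proves (13) in both norms, and (14) follows.

For (15), let $\|w_0\|_0=1$ and $\epsilon=\|v-\tilde v\|_0\lesssim1$. By convexity and the bound on $\bar w$, the difference $a_t=v_t-\tilde v_t$ satisfies $\|a_t\|_0\lesssim\epsilon$. The difference $Z=w-\tilde w$ of the two perturbations starts from zero. It solves the linearized equation with the source $-2gB(a,\tilde w)$. With $\bar Z=\sup_t\|Z_t\|'_0$, equations (6), (10) and (11) give
$$k_j^{1/3}|\Delta_jZ_t|\lesssim g\mu_j\omega_j^{5/4}\big[\bar Z+\epsilon^{1/4}(k_js)^{1/3}\big].$$
The second term is at most $g\epsilon^{1/4}\omega_j^2$. We also have $k_j^{1/3}|\Delta_jZ_t|\lesssim\omega_j$, by (16) for $w$ and $\tilde w$ separately. Moreover,
$$\min(\omega_j,\ g\epsilon^{1/4}\omega_j^2)\le g^{1/4}\epsilon^{1/16}\omega_j^{5/4}.$$
At $y=0$ we have $k_js=1$, so summing as in (17) bounds the first term of the norm by a constant times $g(\bar Z+\epsilon^{1/4})$. Thus $\bar Z\lesssim g\bar Z+g^{1/4}\epsilon^{1/16}$, which gives (15). ∎

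## 5. Decorrelation of distant scales

For a differentiable function $F$ on $\mathcal K_t$, let $N_l(F)$ be the least $N$ such that
$$|F'(v)w|\le N\|w\|'_l,\qquad |(F'(v)-F'(\tilde v))w|\le N\|v-\tilde v\|_l^{1/16}\|w\|_l$$
for all $v,\tilde v\in\mathcal K_t$. By convexity, $|F(v)-F(\tilde v)|\le N_l(F)\|v-\tilde v\|_l$. We allow $F$ to depend on the schedule.

A *linear observable of level $j$* is a component $H(v)$ of $k_j^{1/3}\psi_jv(0)$. With it we associate
$$Q_H(v)=\gamma_j^{-1}H(B(v,v)).$$
Both are bounded on $\mathcal K_t$. Both have $N_j\lesssim1$; for $Q_H$ this is Lemma 2 at $y=0$. A product of two such observables of level $j$ also has $N_j\lesssim1$.

**Proposition.** Let $0\le g\le g_0$ and $0\le m\le n$. Let $G$ be a linear observable of level $m$, and let $N_n(F)\le1$. At every time,
$$|\langle G(v)F(v)\rangle|\lesssim\rho^{n-m}, \tag{18}$$
$$|\langle G(v)F(v)\rangle-\langle G(v^0)F(v^0)\rangle|\lesssim g^{1/68}\rho^{n-m}. \tag{19}$$

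The factor $\rho^{n-m}=\gamma_m/\gamma_n$ is the ratio of turnover times proposed in [2, 10]. The proof is a contraction with two norms, in the spirit of [14]. At each step we remove the part of $F$ that is linear in the velocity gradient and estimate it by homogeneity. This removal prevents a correction to the exponent.

*Proof.* By (H) we may subtract $F(0)$, so that $|F|\lesssim1$. Let $n=l+L$ with $l\ge m$, and let $t'=t-1/\gamma_l$. Write $\mathbb E$ for the average over the kicks in $(t',t]$ at fixed schedule. Define a matrix $\Gamma$ and a new observable on $\mathcal K_{t'}$ by
$$\Gamma:A=\mathbb E\,F'(\Phi(0))E_A,\qquad \tilde F(v)=\mathbb E\,F(\Phi(v))-\Gamma:A(v).$$
Lemma 3 gives $|\Gamma|\lesssim\rho^L$. The derivative of $\tilde F$ satisfies
$$\tilde F'(v)w=\mathbb E\Big\{F'(\Phi(v))\big[\Phi'(v)w-E_{A(w)}\big]+\big[F'(\Phi(v))-F'(\Phi(0))\big]E_{A(w)}\Big\},$$
$$(\tilde F'(v)-\tilde F'(\tilde v))w=\mathbb E\Big\{\big[F'(\Phi(v))-F'(\Phi(\tilde v))\big]\Phi'(v)w+F'(\Phi(\tilde v))\big[\Phi'(v)-\Phi'(\tilde v)\big]w\Big\}.$$
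By (14) and convexity, $\|\Phi(v)-\Phi(\tilde v)\|_n\lesssim(\rho^L+g)\|v-\tilde v\|_l$. Hence (13)–(15) yield
$$N_l(\tilde F)\lesssim2^{-L}+(\rho^L+g)^{17/16}+g^{1/4}\lesssim2^{-17L/24}+g^{1/4}. \tag{20}$$
The exponent $17/24$ is larger than $2/3$.

Write $G_t=G(v_t)$. Property (K) gives the exact identity
$$\langle G_tF(v_t)\rangle=\langle(G_t-G_{t'})F(v_t)\rangle+\langle G_{t'}\,\Gamma:A(v_{t'})\rangle+\langle G_{t'}\tilde F(v_{t'})\rangle. \tag{21}$$

Between kicks, $|\dot G_t|\lesssim\gamma_m$ by (4). The kicks that affect $G$ change it by $O(1)$, and their mean number in $(t',t]$ is $\lesssim\gamma_m/\gamma_l$. So the first term of (21) is $\lesssim\rho^{l-m}$.

In the second term, condition on the schedule, which fixes $\Gamma$. By (H), only those modes of $A(v)$ that lie in the band of $G$ contribute. We may therefore replace $A(v)$ by $\gamma_m/\gamma_l$ times a matrix of linear observables of level $m$. This term is $\lesssim\rho^L\rho^{l-m}$.

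Now fix $L$ large, and then $g_0$ small, so that (20) gives $N_l(\tilde F)\le\frac12\rho^L$. Let $x_n$ be the supremum of $\rho^{m-n}|\langle G_tF(v_t)\rangle|$ over all $t$ and all $F$ with $N_n(F)\le1$. Equation (21) gives
$$x_{l+L}\le\mathrm{const}+\tfrac12x_l .$$
Since $x_n\lesssim1$ for $m\le n<m+L$, this proves (18).

For (19), use (21) once, with $L=\lceil\frac6{17}\log_2(1/g)\rceil$, so that $\rho^{-L}\asymp g^{-4/17}$. By (9), $G$ and $F$ each change by $O(g)$ when $v$ is replaced by $v^0$. This already proves (19) if $n-m<L$. Otherwise subtract from (21) the same identity for $g=0$.

* The kicks cancel in $v-v^0$, and (7) gives $|\frac{d}{dt}G(v-v^0)|\lesssim g\gamma_m$. The first terms therefore differ by $O(g\rho^{l-m})$.
* By (9), the two matrices $\Gamma$ differ by $O(g^{1/16}\rho^L)$. The second terms therefore differ by $O(g^{1/16}\rho^{n-m})$.
* By (18) and (20), each third term is $\lesssim(2^{-17L/24}+g^{1/4})\rho^{l-m}$.

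With our choice of $L$, all three bounds are $\lesssim g^{1/68}\rho^{n-m}$. ∎

## 6. Local shell-to-shell energy transfer

Let $G$ be a linear observable of level $m$, and let $H,K$ be linear observables of level $n\ge m$. Put $G^\tau=G\circ e^{-\tau D}$, and define $H^\tau$ and $K^\tau$ in the same way. We differentiate $\langle G^{t-t'}H^{t-t'}K^{t-t'}(v_{t'})\rangle$ with respect to $t'$.

The damping cancels. The kicks contribute nothing: odd powers of a kick average to zero, and quadratic terms multiply a linear observable of zero mean. Therefore
$$\langle GHK\rangle_t=-g\int_0^t\Big\langle\gamma_mQ_{G^\tau}H^\tau K^\tau+\gamma_nG^\tau\big(Q_{H^\tau}K^\tau+H^\tau Q_{K^\tau}\big)\Big\rangle_{t-\tau}d\tau. \tag{22}$$
The observables $H^\tau$ and $K^\tau$ carry a factor $e^{-c\gamma_n\tau}$, so the integration supplies $1/\gamma_n$.

The first term thus integrates to $O(\rho^{n-m})$. By (9), it changes by $O(g\rho^{n-m})$ when $v$ is replaced by $v^0$. The Proposition applies to the second term. Let $\mathcal I^0$ be the integral in (22) evaluated on $v^0$. Then
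$$|\mathcal I^0|\lesssim\rho^{n-m},\qquad |\langle GHK\rangle_t+g\,\mathcal I^0|\lesssim g^{1+1/68}\rho^{n-m}. \tag{23}$$

Since $B(v,v)=\mathbb P\nabla\cdot(v\otimes v)-v(0)\cdot\nabla v$, the integrand of $\mathcal I^0$ differs from its Eulerian counterpart by $v^0(0)\cdot\nabla$ acting on the product of the three filtered fields. This has zero mean, by homogeneity and incompressibility. As $t\to\infty$, the $\tau$ integral produces the factor $\theta$. So $-g\mathcal I^0$ converges to the first-order triple moment of Sec. 2. The condition $n<J$ ensures that all modes involved in $T_{nm}$ are forced.

**Separated shells.** If $n\ge m+3$, the advecting velocity in (2) may be replaced by $\sum_{|i-n|\le2}\Delta_iu$. By (H), $T_{nm}$ is then $g\rho^{n-m}$ times a finite sum of averages $\langle GHK\rangle$. Equation (23) gives part (a), since $\rho^{2(n-m)}=(k_m/k_n)^{4/3}$.

**Neighbouring shells.** If $n-m\le2$, split the mediating mode $\mathbf q$ into shells $l\le n+2$. For $l\ge m-3$ all three factors are of level $n$, and (23) applies directly.

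For $l<m-3$, use $S(\mathbf k|\mathbf p|\mathbf q)=-S(\mathbf p|\mathbf k|\mathbf q)$ to write the weight of the triple moment as
$$\tfrac12\big[\varphi_n(k)\varphi_m(|\mathbf k+\mathbf q|)-\varphi_m(k)\varphi_n(|\mathbf k+\mathbf q|)\big]\varphi_l(q)\,\mathbf k .$$
The bracket vanishes at $\mathbf q=0$. The weight is therefore $k_l$ times a function of $(\mathbf k/k_n,\mathbf q/k_l)$ that is supported in fixed annuli and has uniformly bounded derivatives of every order.

Expand this function in a Fourier series, as in [15], and multiply by smooth cutoffs equal to one on its support. This gives a rapidly convergent sum of products of one filter of level $l$ and two of level $n$. By (23), shell $l$ contributes $O(g^2\rho^{2(n-l)})$, and it differs from its first-order value by $O(g^{2+1/68}\rho^{2(n-l)})$. Summing over $l$ completes part (a).

In particular, a large-scale mediator contributes only $O(g^2(k_l/k_n)^{4/3})$ to the transfer between neighbouring shells. The corresponding estimate in [1] has the exponent $1/3$.

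**The amplitude.** For $p\ll k$, equation (3) gives
$$S_1=\tfrac12k^{-2/3}C_k\,p^2C_p\Big\{(1-z^2)\big[d-2-(d-\tfrac43)z^2\big]+O((p/k)^{2/3})\Big\}.$$
The sum over $\mathbf k$ may be replaced by an integral, with an error $O(1/k_n)$ inside the braces. The angular averages of $1-z^2$ and $z^2(1-z^2)$ are $(d-1)/d$ and $(d-1)/[d(d+2)]$. Hence
$$T^{(1)}_{nm}=[\kappa_d+O(\rho^{n-m})]\,\Omega_mI_n ,$$
and part (c) follows from part (a).

## 7. Shell-to-shell energy transfer in 3D

Since $\kappa_3=2/9>0$, part (c) proves part (b) when $n-m$ exceeds a fixed constant. For the remaining separations we need the sign of the first-order transfer, which was found numerically in [1].

**Lemma 4.** For $d=3$ and $0<p<k$, we have $\int_{-1}^1S_1\,dz>0$.

*Proof.* Take $k=1$ and $p=r<1$. The function $U(X)=X^{11/6}$ is convex and $U''$ is decreasing. Thus $U[1,r^2]\ge1$ and $0<U[1,r^2,q^2]\le U[1,0,0]=1$. The braces in (3) are therefore at least $1-\eta_+$, where $\eta=z(2z-r)(1-2rz)$. It suffices to prove
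$$\int_{-1}^1(1-z^2)(1-\eta_+)\,h(z)\,dz>0,$$
where $h\propto\theta q^{-17/3}$ is normalized by $h(0)=1$. The function $h$ is increasing. It lies between $R^{-17/6}$ and $R^{-19/6}$, where $R=1-2rz/(1+r^2)$.

For $z<0$ we have $1+2r|z|\le R^2$ and $h\le R^{-2}$, so $\eta h\le2z^2+r|z|$. The integral over $z<0$ is therefore at least
$$\tfrac23h(-1)-\tfrac4{15}-\tfrac r4 .$$

For $z>0$ we have $h\ge1$ and $\eta_+\le2z^2(1-2r'z)$, where $r'=\min(r,1/2)$. Consequently
$$\int_0^1(1-z^2)(1-\eta_+)\,dz\ge\tfrac25+\tfrac{r'}3 .$$

If $r\ge1/4$, then $\eta_+\le2z^2-z^3\le1$ for $z>0$, so the factor $h$ can only increase this integral. The total is at least $\frac2{15}+\frac{r'}3-\frac r4\ge\frac1{20}$.

If $r<1/4$, then $1/2<R<3/2$. Hence $h(1)<2^{19/6}<9$ and $\frac23h(-1)>(2/3)^5>\frac18$. For $z>0$ the factor $h$ lowers the integral by at most
$$8\int_0^1(1-z^2)(2z^2-1)_+\,dz=8\Big(\frac{3\sqrt2}{10}-\frac25\Big)<\frac15 .$$
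The total is at least $\frac2{15}-\frac15+\frac18>0$. ∎

Now fix $i\ge1$ and let $m\to\infty$. The function $S_1$ is homogeneous of degree $-2d$, and by (3) it is $O(q^{1/3-d})$ as $q\to0$. This singularity is integrable, so the Riemann sum $T^{(1)}_{m+i,m}$ converges. By antisymmetry its limit is
$$8\pi^2\iint_{p<k}\big[\varphi_i(k)\varphi_0(p)-\varphi_i(p)\varphi_0(k)\big]k^2p^2\Big(\int_{-1}^1S_1\,dz\Big)dk\,dp .$$
The negative term in the bracket occurs only for $i=1$ and $1\le p<k\le2$, where the bracket equals $\chi(p)-\chi(k)\ge0$. So the limit is positive, by Lemma 4.

Only finitely many $i$ are needed. For these, $T^{(1)}_{m+i,m}\gtrsim1$ once $m\ge m_0$. Part (a), with $g_0$ small, then proves part (b).

## 8. Shell-to-shell energy transfer in 2D and in higher dimensions

In two dimensions $\kappa_2=-1/24$. For small $g$ and $n-m$ larger than a fixed constant, part (c) gives
$$-T_{nm}\asymp g^2(k_m/k_n)^{4/3}.$$
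The exact transfer between distant shells is thus backward. For every $d\ge3$ we have $\kappa_d>0$, and it is forward.

The coefficient $\kappa_d$ is that of the classical closure eddy viscosity [16, 17]. What is new is that it governs the exact dynamics at arbitrarily large separations. Its formal zero, $d=(1+\sqrt{35/3})/2\approx2.21$, is close to the value $2.25$ reported in [1].

## 9. Conclusions

We have proved the $4/3$ law of shell-to-shell energy transfer for a flow with the full Navier–Stokes nonlinearity and Kolmogorov scaling. For this flow, the exponent doubles that of the earlier rigorous bounds, and the lower bounds show that it is exact. It receives no correction from the coupling. In 3D, the local and forward transfer obtained at first order in [1] is a property of the exact solution.

The result has definite limits. The coupling must be small, and the proof is not expected to reach the value $\nu^*=0.38$ used in [1]. Stirring and damping act at every scale, so the nonlinear flux is a small part of the energy budget. The shells are smooth octaves. For fully developed turbulence with molecular viscosity and large-scale forcing, the $4/3$ law remains unproved.

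## References

1. M. K. Verma, A. Ayyer, O. Debliquy, S. Kumar and A. V. Chandra, *Local shell-to-shell energy transfer via nonlocal interactions in fluid turbulence*, Pramana **65**, 297 (2005).
2. R. H. Kraichnan, J. Fluid Mech. **47**, 525 (1971).
3. J. A. Domaradzki and R. S. Rogallo, Phys. Fluids A **2**, 413 (1990).
4. Y. Zhou, Phys. Fluids A **5**, 1092 (1993).
5. G. Dar, M. K. Verma and V. Eswaran, Physica D **157**, 207 (2001).
6. V. L'vov and G. Falkovich, Phys. Rev. A **46**, 4762 (1992).
7. V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).
8. G. L. Eyink, Physica D **207**, 91 (2005).
9. A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Nonlinearity **21**, 1233 (2008).
10. G. L. Eyink and H. Aluie, arXiv:0909.2386; H. Aluie and G. L. Eyink, arXiv:0909.2451.
11. C. DeDominicis and P. C. Martin, Phys. Rev. A **19**, 419 (1979); V. Yakhot and S. A. Orszag, J. Sci. Comput. **1**, 3 (1986).
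12. L. Silvestre, *Hölder estimates for advection fractional-diffusion equations*, arXiv:1009.5723.
13. J.-M. Bony, in *Hyperbolic Equations and Related Topics* (Academic Press, 1986).
14. W. Doeblin and R. Fortet, Bull. Soc. Math. France **65**, 132 (1937).
15. R. R. Coifman and Y. Meyer, Astérisque **57** (1978).
16. R. H. Kraichnan, J. Atmos. Sci. **33**, 1521 (1976).
17. J.-D. Fournier and U. Frisch, Phys. Rev. A **17**, 747 (1978).
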